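\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Cob}{\mathbf{3Cob}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\YI}{Y_{\mathrm I}}
\newcommand{\YII}{Y_{\mathrm{II}}}

\begin{document}

\title{Rigidity of Cyclic Objects from Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartulovi\'c showed that the closed surfaces of genus $g\ge1$ form a (co)cyclic object in the category of $3$-dimensional cobordisms. We prove that, up to isomorphism, this family carries exactly two cocyclic structures and exactly two cosimplicial structures. Both extend to the dihedral category and neither extends to the symmetric one. The key step is that, in any cosimplicial object formed by connected surfaces, all cofaces and codegeneracies are compression bodies. We also determine which arithmetic progressions of genera carry a cocyclic structure.
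\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Cyclic objects were introduced by Connes \cite{Co} as the natural input for cyclic homology. The standard examples come from algebras. Bartulovi\'c found a topological one: with the closed surface $\Sigma_{n+1}$ of genus $n+1$ placed in degree $n$, the surfaces of positive genus form a cocyclic object, and also a cyclic object, in the category $\Cob$ of $3$-dimensional cobordisms \cite[Theorem~4.1]{Ba}. He gave the cobordisms by surgery presentations and checked the relations by Kirby calculus. He then expressed their images under the Reshetikhin--Turaev TQFT in terms of the coend of a modular category \cite[Theorem~7.1]{Ba}.

This existence theorem leaves open how many such structures there are. Our main result is a complete classification (Theorem~\ref{thm:class} and Corollary~\ref{cor:main}). \emph{Up to isomorphism, the family $\{\Sigma_{n+1}\}_{n\ge0}$ has exactly two cosimplicial structures, and each extends to exactly one cocyclic structure.} No hypothesis is made on the cobordisms. The two structures turn out to be the cocyclic object of \cite{Ba} and the cyclic dual of the cyclic object of \cite{Ba} (Corollary~\ref{cor:ident}). The classification covers every family $\{\Sigma_{n+b}\}_{n\ge 0}$, and these families carry five cocyclic structures in all.

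The proof rests on a rigidity theorem which holds for arbitrary genera (Theorem~\ref{thm:rigid}). \emph{In a cosimplicial object formed by connected surfaces, every coface is an attachment of $1$-handles and every codegeneracy is an attachment of $2$-handles.} When the genus grows by one in each degree, each of these cobordisms is thus described by one curve. We show that these curves form a chain, and that the chain determines the whole object.

We also sharpen the existence theorem (Theorem~\ref{thm:exist}). For $a\ge1$, the family $\{\Sigma_{an+b}\}_{n\ge0}$ has a cocyclic structure if and only if $b\le a+1$. In that case it has a dihedral structure, but it never has a symmetric one. Finally, we compute the Hochschild and cyclic cohomology of the two structures on $\{\Sigma_{n+1}\}_{n\ge0}$ under any TQFT whose module for the sphere is free of rank one (Theorem~\ref{thm:tqft}).

\subsection{Organization of the paper}
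Sections~\ref{sec:cyc} and~\ref{sec:cob} contain the categorical and topological preliminaries. Section~\ref{sec:exist} treats existence, Section~\ref{sec:rigid} rigidity, and Section~\ref{sec:class} classification. Section~\ref{sec:tqft} is about TQFTs. Section~\ref{sec:related} discusses related work and what remains open.

\subsection{Notation}
We write $\N=\{0,1,\dots\}$ and $I=[0,1]$. Manifolds are compact and oriented, and $\Sigma_g$ is a closed connected surface of genus $g$. Homology has rational coefficients. A closed curve and its homology class are denoted by the same letter, and $\langle\,,\rangle$ is the intersection form. The letter $\Bbbk$ stands for a commutative ring.

\section{Cyclic and dihedral objects}\label{sec:cyc}

\subsection{The indexing categories}
The simplicial category $\Delta$ has objects $n\in\N$. It is generated by cofaces $\delta_i^n\colon n-1\to n$ and codegeneracies $\sigma_j^n\colon n+1\to n$, where $0\le i,j\le n$. Omitting superscripts, the relations are
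\begin{gather}
\delta_j\delta_i=\delta_i\delta_{j-1}\quad(i<j),\qquad \sigma_j\sigma_i=\sigma_i\sigma_{j+1}\quad(i\le j),\label{eq:same}\\
\sigma_j\delta_i=\begin{cases}\delta_i\sigma_{j-1}&\text{if } i<j,\\ \id&\text{if } i=j,\ j+1,\\ \delta_{i-1}\sigma_j&\text{if } i>j+1.\end{cases}\label{eq:mixed}
\end{gather}
The cyclic category $\Delta C$ has further generators $\tau_n\colon n\to n$, with $\tau_n^{n+1}=\id$ and
\begin{equation}\label{eq:cyc}
\tau_n\delta_i=\delta_{i-1}\tau_{n-1},\quad \tau_n\sigma_i=\sigma_{i-1}\tau_{n+1}\quad(1\le i\le n),\qquad
\tau_n\delta_0=\delta_n,\quad \tau_n\sigma_0=\sigma_n\tau_{n+1}^2 .
\end{equation}
The dihedral category $\Delta D$ has in addition involutions $\rho_n\colon n\to n$, with
\begin{equation}\label{eq:dih}
\rho_n\delta_i=\delta_{n-i}\rho_{n-1},\qquad \rho_n\sigma_j=\sigma_{n-j}\rho_{n+1},\qquad \rho_n\tau_n=\tau_n^{-1}\rho_n .
\end{equation}
The symmetric category $\Delta S$ also contains $\Delta C$. In it, the automorphism group of $n$ is the symmetric group on $n+1$ letters, and $\tau_n$ is an $(n+1)$-cycle. See \cite[Chapter~6]{Lo}. By Fiedorowicz and Loday \cite{FL}, every crossed simplicial group is an extension of one of seven basic ones. Four of the seven are contained in $\Delta D$, and the other three contain $\Delta S$.

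A \emph{cosimplicial, cocyclic, dihedral} or \emph{symmetric structure} on a family of objects $\{X^n\}_{n\in\N}$ is a functor $X$ from $\Delta$, $\Delta C$, $\Delta D$ or $\Delta S$, respectively, which sends $n$ to $X^n$. Isomorphisms of structures are natural isomorphisms. We keep the names $\delta_i,\sigma_j,\tau_n$ for the images of the generators.

\subsection{Two formal lemmas}
Let $X$ and $Y$ be cosimplicial objects in a category. Call isomorphisms $f_n\colon X^n\to Y^n$ and $f_{n-1}\colon X^{n-1}\to Y^{n-1}$ \emph{compatible} if they commute with all cofaces and codegeneracies between these two degrees.

\begin{Lemma}\label{lem:down}
If $n\ge2$ and $f_n,f_{n-1}$ are compatible, then $f_{n-1}$ is compatible with an isomorphism $f_{n-2}$.
\end{Lemma}
\begin{proof}
By \eqref{eq:mixed}, every endomorphism $\delta_i\sigma_j$ of $n-1$ is a coface followed by a codegeneracy, so it commutes with $f_{n-1}$. Put $f_{n-2}=\sigma_0f_{n-1}\delta_0$. Then $f_{n-2}\sigma_j=\sigma_0\delta_0\sigma_jf_{n-1}=\sigma_jf_{n-1}$ and $\delta_if_{n-2}=f_{n-1}\delta_i\sigma_0\delta_0=f_{n-1}\delta_i$. The inverse of $f_{n-2}$ is $\sigma_0f_{n-1}^{-1}\delta_0$.
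\end{proof}

\begin{Lemma}\label{lem:tau}
If $X$ is cocyclic and $\tau_n=\id$ for some $n\ge2$, then $X^{n-1}\cong X^{n-2}$.
\end{Lemma}
\begin{proof}
By \eqref{eq:cyc}, $\delta_0^n=\delta_n^n$. Hence $\id=\sigma_0\delta_n^n=\delta_{n-1}\sigma_0^{n-2}$. So $\sigma_0^{n-2}$ has a left inverse as well as a right inverse.
\end{proof}

\section{3-cobordisms}\label{sec:cob}

\subsection{The cobordism category}
The objects of $\Cob$ are closed oriented surfaces. Its morphisms are oriented cobordisms, up to orientation preserving homeomorphisms relative to the boundary. The source is the bottom base and the target is the top base. The isomorphisms between connected surfaces are the mapping cylinders, and we identify them with isotopy classes of orientation preserving homeomorphisms. This classical fact follows from (T1) below and Alexander's theorem.

The \emph{reverse} of a cobordism is obtained by exchanging its bases and changing its orientation. Reversal is an isomorphism $\Cob\cong\Cob^{\op}$ which fixes the objects. Thus all our results on cosimplicial and cocyclic structures also hold for simplicial and cyclic ones.

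\subsection{Compression bodies}
A cobordism between connected surfaces $F$ and $T$, in either direction, is a \emph{compression body} if it is obtained from $T\times I$ by attaching $1$-handles on one side, $F$ being the new boundary component. We allow $T=S^2$. A \emph{meridian} is an essential simple closed curve on $F$ which is null-homotopic in the compression body, or equivalently bounds a disc in it. The compression body is \emph{elementary} if it has a single handle.

An elementary compression body is obtained from $F\times I$ by attaching a $2$-handle along a nonseparating curve $c$. It identifies $T$ with the surface $F_c$ obtained by surgery along $c$, and $H_1(T)$ with $c^\perp/c$. As a morphism, it is determined by $c$ up to an automorphism of $T$.

\subsection{Classical results}
Incompressible surfaces are taken closed, of positive genus, and in the interior of the manifold. We use the following results on $3$-manifolds.
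\begin{itemize}
\item[(T1)] A connected incompressible surface in $\Sigma_g\times I$ is parallel to each base \cite[Proposition~3.1]{Wa}.
\item[(T2)] Let $G$, $G'$ be isotopic, transverse, connected incompressible surfaces in an irreducible $3$-manifold. Then a subsurface of $G$ and a subsurface of $G'$ together bound a product region. Pushing across it reduces the number of intersection curves or, if there are none, carries $G$ to $G'$ \cite[Proposition~5.4 and Corollary~5.5]{Wa}.
\item[(T3)] Let $F$ be a boundary component of an irreducible $3$-manifold $M$. By adding $2$- and $3$-handles to a collar of $F$ inside $M$, one obtains a submanifold whose boundary components other than $F$ are incompressible in $M$ \cite[Section~2]{Bo}.
\item[(T4)] A meridian of the elementary compression body defined by $c$ is isotopic to $c$ or to the boundary of a one-holed torus containing $c$ \cite[Section~2]{BV}. In particular, $c$ is the only nonseparating meridian.
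\item[(T5)] For $h>g\ge1$, a Heegaard surface of genus $h$ separating the bases of $\Sigma_g\times I$ is stabilized: its two sides have meridians which cross exactly once \cite{ST}.
\item[(T6)] If a $3$-manifold with compressible boundary has a Heegaard splitting in which neither side is a product, then the two sides have disjoint meridians \cite{CG}; see also \cite[Section~3]{SSS}.
\end{itemize}

A \emph{chain} on a surface is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint. Up to orientation preserving homeomorphism, a regular neighborhood of a chain, with its curves, depends only on the length. For length $2h$, it has genus $h$ and one boundary circle. For length $2h+1$, it has genus $h$ and two boundary circles, which are exchanged by an orientation preserving involution mapping each curve to itself. We use three more results on surfaces.
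\begin{itemize}
\item[(T7)] If two chains of pairwise non-isotopic curves are termwise isotopic, then one ambient isotopy carries the first to the second \cite[Lemma~2.9]{FM}.
\item[(T8)] If a simple closed curve cuts $\Sigma_g$ into two pieces of positive genus, then the mapping class group of each piece, relative to its boundary, injects into that of $\Sigma_g$ \cite[Theorem~3.18]{FM}.
\item[(T9)] For $g\ge2$, a finite group of mapping classes of $\Sigma_g$ is realized by isometries of a hyperbolic metric \cite{Ke}. By Hurwitz's theorem, its order is at most $84(g-1)$.
\end{itemize}

\section{Dihedral objects from surfaces}\label{sec:exist}

The existence of a cocyclic structure for $a=b=1$ in the following theorem is \cite[Theorem~4.1]{Ba}.

\begin{Theorem}\label{thm:exist}
For integers $a\ge1$ and $b\ge0$, the following are equivalent:
\begin{itemize}
\item[$(a)$] the family $\{\Sigma_{an+b}\}_{n\in\N}$ has a cocyclic structure in $\Cob$;
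\item[$(b)$] it has a dihedral structure in $\Cob$;
\item[$(c)$] $b\le a+1$.
\end{itemize}
This family never has a symmetric structure.
\end{Theorem}

We construct the dihedral structures in Section~\ref{sec:model} and prove the remaining claims in Section~\ref{sec:obstr}.

\subsection{The construction $Y_{Q,A}$}\label{sec:model}
Let $Q$ be a connected surface whose boundary is the union of two nonempty $1$-manifolds $A$ and $B$, with $A\cap B=\partial A=\partial B$. For a finite union $U\subset S^1$ of disjoint closed arcs, put
\[
N(U)=(Q\times U)\cup(A\times D^2)\subset\partial(Q\times D^2),\qquad \cS(U)=\partial N(U).
\]
With $U^c$ the closure of the complement of $U$, we have
\[
\cS(U)=(Q\times\partial U)\cup(B\times U)\cup(A\times U^c)\cup(\partial A\times D^2).
\]
Let $U_n$ consist of $n+1$ short arcs $u_0,\dots,u_n$ of equal length, with $u_i$ centered at the angle $(2i+1)\pi/(n+1)$. The surface $\cS(U_n)$ is connected, because $A$ and $B$ are nonempty. Since $\chi(N(U_n))=\chi(A)+(n+1)(\chi(Q)-\chi(A))$, its genus is
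\begin{equation}\label{eq:genus}
an+b,\qquad\text{where}\quad a=\chi(A)-\chi(Q),\quad b=1-\chi(Q).
\end{equation}

A \emph{diagram} from $U$ to $U'$ is a subsurface $R\subset S^1\times I$ which meets the boundary in $(U\times\{0\})\cup(U'\times\{1\})$ and whose frontier $\operatorname{fr}R$ is a properly embedded $1$-manifold. The boundary of the oriented $4$-manifold $(Q\times R)\cup(A\times D^2\times I)$ consists of $N(U)$, $N(U')$ and a cobordism
\[
\cS(R)=(Q\times\operatorname{fr}R)\cup(B\times R)\cup(A\times R^c)\cup(\partial A\times D^2\times I)
\]
from $\cS(U)$ to $\cS(U')$. Stacking diagrams corresponds to composing cobordisms, and $U\times I$ gives the identity. A homeomorphism of $S^1\times I$ which fixes the boundary pointwise extends to a homeomorphism of $D^2\times I$ which fixes $D^2\times\partial I$. Hence diagrams related by such a homeomorphism give the same morphism.

We now use the description of $\Delta C$ by annular diagrams, which is due to Jones (see \cite{Pe}).
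\begin{itemize}
\item The diagram of $\delta_i$ has a half-disc attached to the top arc $u_i$.
\item The diagram of $\sigma_j$ has a Y-shaped disc joining the bottom arcs $u_j,u_{j+1}$ to the top arc $u_j$.
\item In both cases the remaining arcs are joined in order by strips, and the diagram avoids the line $\{1\}\times I$.
\item The diagram of $\tau_n$ is the trace of $U_n$ under the rotation through $-2\pi/(n+1)$.
\end{itemize}
The relations \eqref{eq:same}--\eqref{eq:cyc} hold up to isotopy of diagrams. The diagram of $\tau_n^{n+1}$ differs from $U_n\times I$ by a Dehn twist of the annulus. We obtain a cocyclic object $Y_{Q,A}$ with $Y_{Q,A}^n=\cS(U_n)$.

Suppose that $Q$ has an orientation reversing involution $\iota$ which preserves $A$. The product of $\iota$ with complex conjugation on $D^2$ preserves the orientation of $Q\times D^2$. It restricts to an orientation preserving involution $\rho_n$ of $\cS(U_n)$, and carries $\cS(R)$ to the cobordism of the mirror image of $R$. The mirror images of the diagrams of $\delta_i^n$, $\sigma_j^n$, $\tau_n$ are those of $\delta_{n-i}^n$, $\sigma_{n-j}^n$, $\tau_n^{-1}$. So \eqref{eq:dih} holds, and $Y_{Q,A}$ is dihedral.

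Let $a\ge1$ and $0\le b\le a+1$. Take for $Q$ the unit disc with $b$ round holes centered on the real axis. If $b\le a$, let $A$ be a union of $a+1-b$ arcs on the unit circle, invariant under conjugation. If $b=a+1$, let $A$ be the unit circle. By \eqref{eq:genus}, this proves $(c)\Rightarrow(b)$. The implication $(b)\Rightarrow(a)$ is trivial.

\subsection{Five examples}\label{sec:five}
Let $a=1$. Then $Q$ is a collar of $A$ with one band attached; let $\beta$ be the cocore of the band. The coface $\delta_i$ attaches $Q\times u_i$ along $A\times u_i$. It is therefore the elementary compression body with meridian $c_i=\partial(\beta\times u_i)$. The codegeneracy $\sigma_j$ has the same description, with $B$ in place of $A$ and the gap between $u_j$ and $u_{j+1}$ in place of $u_i$.

Surgery along all the curves $c_i$ gives $\cS(\varnothing)=\partial(A\times D^2)$. So the complement of $c_0\cup\dots\cup c_n$ has as many components as $A$. By (T4), this number is an isomorphism invariant of the underlying cosimplicial object. Hence the following five dihedral objects are pairwise non-isomorphic, even as cosimplicial objects.
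\begin{center}
\begin{tabular}{lll}
genus & $Q$ & $A$\\ \hline
$n$ & disc & two arcs\\
$n+1$ & annulus & one arc\\
$n+1$ & annulus & one arc and one circle\\
$n+2$ & pair of pants & one circle\\
$n+2$ & pair of pants & two circles
\end{tabular}
\end{center}
We denote the second by $\YI$ and the third by $\YII$.

\subsection{Obstructions}\label{sec:obstr}
The implication $(a)\Rightarrow(c)$ follows from the next lemma.

\begin{Lemma}\label{lem:RH}
Let $X$ be a cocyclic structure on $\{\Sigma_{an+b}\}_{n\in\N}$, with $a\ge1$. If $n+1$ is a sufficiently large prime, then $\tau_n$ is realized by a hyperbolic isometry of order $n+1$ which has $2(a+1-b)$ fixed points and a quotient of genus $b$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:tau}, $\tau_n$ has order $n+1$. Realize it by (T9), with $r$ fixed points and quotient of genus $h$. The Riemann--Hurwitz formula reads
\[
2(an+b)-2=(n+1)(2h-2)+rn .
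\]
It bounds $h$ independently of $n$, and it can be rewritten as $2(b-h)=n(2h-2+r-2a)$. For large $n$, both sides of this equation must vanish.
\end{proof}

Suppose finally that the family has a symmetric structure. For even $n\ge4$, the alternating group on $n+1$ letters is simple and contains $\tau_n$, which acts nontrivially by Lemma~\ref{lem:tau}. So this group acts faithfully, and (T9) gives $(n+1)!/2\le84(an+b-1)$. This fails for large $n$. Theorem~\ref{thm:exist} is proved. \qed

\section{Rigidity of cofaces and codegeneracies}\label{sec:rigid}

In this section the genera are arbitrary.

\begin{Theorem}\label{thm:rigid}
Let $X$ be a cosimplicial object in $\Cob$ such that every $X^n$ is nonempty and connected. Then all cofaces and codegeneracies of $X$ are compression bodies, in which the base of lower degree plays the role of $T$.
\end{Theorem}

A one-sided inverse alone does not force this. For example, remove from $T\times I$ a neighborhood of the bottom base and of a knotted arc with both ends on that base. The remaining cobordism has a right inverse, but need not be a compression body. Connectedness is needed too. The product of $S^1$ with a pair of pants makes the torus a commutative algebra in $\Cob$, and so occurs as a codegeneracy.

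\subsection{Isotopies in a submanifold}

\begin{Lemma}\label{lem:isot}
Let $M$ be an irreducible $3$-manifold and $K\subset M$ a compact connected subset which meets $\partial M$. Let $G,G'$ be connected incompressible surfaces of $M$ disjoint from $K$. If they are isotopic in $M$, then they are isotopic in $M\setminus K$.
\end{Lemma}
\begin{proof}
Make $G$ and $G'$ transverse, and take a product region as in (T2). Its boundary misses $K$. It lies in the interior of $M$, so it does not contain $K$. As $K$ is connected, the region is disjoint from $K$, and the push across it takes place in $M\setminus K$. Now use induction on the number of intersection curves.
\end{proof}

\subsection{A criterion for compression bodies}

\begin{Lemma}\label{lem:crit}
Let $T$, $F$, $E$ be closed connected surfaces. Let $s\colon F\to T$, $r\colon T\to F$, $t,t'\colon E\to F$ and $u,v\colon F\to E$ be morphisms of $\Cob$ such that
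\[
sr=\id_T,\qquad st=st',\qquad tu=t'u=tv=\id_F,\qquad t'v=rs .
\]
Then $s$ is obtained from $T\times I$ by attaching $1$-handles.
\end{Lemma}
\begin{proof}
A connected separating surface cuts a connected manifold into two connected pieces. Hence $r$, $s$ and $u$ are connected.

Assume first that $T\ne S^2$. A sphere in $s$ bounds a ball in $sr=T\times I$. This ball misses $r$, which is connected and contains a base. So $s$ is irreducible.

We claim that every connected incompressible surface $G$ in $s$ is parallel to $T$. Represent $st=st'$ by one manifold $W$. The two factorizations give two copies $s_1,s_2\subset W$ of $s$, both containing the top base. Place $G$ in $s_1$.

In the manifold $Wu$, both $tu$ and $t'u$ are collars of the bottom base. The first collar shows that $Wu$ is irreducible and that $G$ is incompressible in it. Pushing $G$ off the second collar, we see that $G$ is isotopic in $Wu$ to a surface $G'\subset s_2$. By Lemma~\ref{lem:isot} with $K=u$, the surfaces $G$ and $G'$ are isotopic in $W$.

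Now consider $Wv$. Since $tv=\id$, this manifold is $s_1$ with a collar added. So $G$, and therefore $G'$, is incompressible in it. Since $t'v=rs$, the submanifold $s_2$ lies in a collar $s_2r=T\times I$ of the top base. By (T1), $G'$ is parallel to $T$. Hence so is $G$, and the claim follows.

Let $C\subset s$ be the submanifold given by (T3) for $F$. It does not contain $T$, so it has at least one boundary component other than $F$. By the claim, each such component cobounds a product with $T$. That product is the component of the complement of $C$ which contains $T$. So there is exactly one such component, and $s$ is $C$ with a collar added. Turning the handles upside down and cancelling the $0$-handles gives the result.

If $T=S^2$, cap the top base with a ball throughout the argument. The collar $s_2r$ becomes a ball, so the capped manifold $s$ is irreducible and contains no incompressible surface. By (T3), it is a handlebody. Removing the ball gives the result.
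\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
For $s=\sigma_j^n$, the relations \eqref{eq:same} and \eqref{eq:mixed} show that Lemma~\ref{lem:crit} applies with
\[
(r,t,t',u,v)=\bigl(\delta_j^{n+1},\ \sigma_j^{n+1},\ \sigma_{j+1}^{n+1},\ \delta_{j+1}^{n+2},\ \delta_j^{n+2}\bigr).
\]
When $s$ is the reverse of $\delta_i^n$, it applies with $r,t,t',u,v$ the reverses of
\begin{align*}
&\sigma_i^{n-1},\ \delta_{i+1}^{n+1},\ \delta_i^{n+1},\ \sigma_i^n,\ \sigma_{i+1}^n&&\text{if } i<n,\\
&\sigma_{n-1}^{n-1},\ \delta_n^{n+1},\ \delta_{n+1}^{n+1},\ \sigma_n^n,\ \sigma_{n-1}^n&&\text{if } i=n.
\end{align*}
This proves the theorem. \qed

\section{Classification of cyclic objects from surfaces}\label{sec:class}

Here is our main result.

\begin{Theorem}\label{thm:class}
Let $b\in\N$, and consider structures on $\{\Sigma_{n+b}\}_{n\in\N}$ in $\Cob$ up to isomorphism.
\begin{itemize}
\item[$(a)$] There is exactly one cosimplicial structure if $b=0$, and there are exactly $\lfloor b/2\rfloor+2$ if $b\ge1$.
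\item[$(b)$] The cocyclic structures are those of Section~\ref{sec:five}. There is one for $b=0$, there are two for $b=1$ and for $b=2$, and there is none for $b\ge3$.
\end{itemize}
\end{Theorem}

Together with Section~\ref{sec:exist}, the case $b=1$ gives the following.

\begin{Corollary}\label{cor:main}
Every cosimplicial or cocyclic structure on $\{\Sigma_{n+1}\}_{n\in\N}$ is isomorphic to exactly one of $\YI$ and $\YII$. In particular, every cosimplicial structure on this family extends to a cocyclic one, uniquely up to isomorphism. It extends further to a dihedral structure, and not to a symmetric one.
\end{Corollary}

The proof of Theorem~\ref{thm:class} occupies Sections~\ref{sec:curves}--\ref{sec:final}.

\subsection{The curves of a cosimplicial structure}\label{sec:curves}
Let $X$ be a cosimplicial structure on $\{\Sigma_{n+b}\}_{n\in\N}$. Fix $n\ge4$ and put $F=X^n$. By Theorem~\ref{thm:rigid}, the cobordisms $\delta_i^n$ and $\sigma_j^{n-1}$ are elementary compression bodies. Let $c_i,d_j\subset F$ be their nonseparating meridians, and write
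\[
(x_0,x_1,\dots,x_{2n})=(c_0,d_0,c_1,\dots,d_{n-1},c_n).
\]
We put these curves pairwise in minimal position, without triple points. The \emph{neighbors} of $x_k$ are $x_{k-1}$ and $x_{k+1}$, when they exist.

\begin{Lemma}\label{lem:odd}
The curves $c_i$ and $d_j$ cross once if $i\in\{j,j+1\}$, and are disjoint otherwise.
\end{Lemma}
\begin{proof}
The surface $F$ is a Heegaard surface of $V=\sigma_j\delta_i$. If $i\in\{j,j+1\}$, then $V$ is a product, and (T5) gives meridians which cross once. They are nonseparating, so they are $c_i$ and $d_j$ by (T4).

Otherwise, by \eqref{eq:mixed}, $V$ is a codegeneracy followed by a coface, so its boundary is compressible. By (T6), the two sides have disjoint meridians. Since $F$ has genus at least $3$, it follows from (T4) that $c_i$ and $d_j$ are disjoint or lie in a common one-holed torus. If they intersect essentially in that torus, then $V$ is the connected sum of $\Sigma_{n+b-1}\times I$ with a lens space or $S^3$. Such a manifold has incompressible boundary, a contradiction.
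\end{proof}

Let $x=x_k$ and $y=x_l$, where $k\ne l$ have the same parity. By \eqref{eq:same}, $x$ and $y$ are meridians of a common compression body $W$ with two handles. Cutting $W$ along the disc bounded by $y$ leaves an elementary compression body $W'$ on $F_y$. In particular, $\langle x,y\rangle=0$.

All the algebraic intersection numbers are now known up to sign. Pairing a relation $\sum\lambda_kx_k=0$ with $x_l$ gives $\lambda_{l-1}=\pm\lambda_{l+1}$, where $\lambda_{-1}=\lambda_{2n+1}=0$. Therefore
\begin{equation}\label{eq:indep}
\text{every nontrivial linear relation among the $x_k$ involves all of $c_0,\dots,c_n$.}
\end{equation}
Each relation met in Sections~\ref{sec:waves} and~\ref{sec:chain} involves at most three curves of each parity, and so contradicts \eqref{eq:indep}.

\subsection{Waves}\label{sec:waves}
Keep $x$, $y$, $W$, $W'$ as above. The surface $F_y$ is $F$ cut along $y$, with two discs $y^+$ and $y^-$ added. We call these discs \emph{caps} and regard them as round. A \emph{wave} of $x$ is an arc of $x$ cut along $y$ which has both ends on the same cap. Closing a wave $w$ by a straight chord of that cap gives a simple closed curve $\hat w\subset F_y$.

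\begin{Lemma}\label{lem:wave}
Suppose that $x\cap y\neq\varnothing$, and let $x'$ be a neighbor of $x$ disjoint from $y$. Then $x$ has a wave $w$ such that $\hat w$ bounds a one-holed torus $O\subset F_y$ containing $x'$, with $H_1(O)$ spanned by the classes of $x$ and $x'$. Moreover:
\begin{itemize}
\item[$(a)$] if $x'$ has a second neighbor $x''$, and $x''$ is disjoint from $y$, then $x''$ meets $w$;
\item[$(b)$] if $x$ has a second neighbor $z$, then $z$ is also a neighbor of $y$;
\item[$(c)$] if in $(b)$ the curve $y$ has a second neighbor $y'$, then $z$ meets $w$.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $W$ is irreducible, $x$ and $y$ bound discs which meet only in arcs. The disc of $x$ has at least two outermost subdiscs. Each gives a wave $w$ such that $\hat w$ bounds a disc in $W'$. Choose one which avoids the single point of $x\cap x'$, and say that its ends are on $y^+$.

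Suppose that $\hat w$ bounds a disc $D$ in $F_y$. If $D$ does not contain $y^-$, then $x$ and $y$ form a bigon, contrary to minimal position. If it does, then the arcs of $x$ starting on $y^-$ stay in the annulus $D\setminus(y^+\cup y^-)$. They cannot return to $y^-$ without forming a bigon, so they all end on $y^+$. Counting the ends of $w$ too, $y^+$ carries more endpoints than $y^-$, which is absurd. Hence $\hat w$ is a meridian of $W'$.

Let $\bar x$ be the nonseparating meridian of $W'$. Since $x$ is null-homologous in $W$, its class in $H_1(F_y)=y^\perp/y$ is a multiple of $\bar x$. As $\langle x,x'\rangle=\pm1$, we get $\langle\bar x,x'\rangle\ne0$. But $\hat w$ is disjoint from $x'$, so it is not isotopic to $\bar x$. By (T4), it bounds a one-holed torus $O$ containing $\bar x$ up to isotopy. Then $O$ contains $x'$, and $H_1(O)$ is as stated.

A closed curve $\zeta\subset F_y$ which crosses the separating curve $\hat w$ at most once does not cross it at all. If moreover $\langle\zeta,x\rangle\neq0$ or $\langle\zeta,x'\rangle\ne0$, then $\zeta\subset O$, so its class is a combination of $x$ and $x'$ modulo $y$. If one of $(a)$--$(c)$ fails, we obtain such a curve, in contradiction with \eqref{eq:indep}. For $(a)$, take $\zeta=x''$. For $(b)$, take $\zeta=z$, which is disjoint from $y$ and meets $x$ once. For $(c)$, the curves $z$ and $y'$ become arcs from $y^+$ to $y^-$ which miss $w$. Join them by a chord in each cap. The resulting closed curve has class $z\pm y'$, and it can cross $\hat w$ only at the intersection of the two chords in $y^+$.
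\end{proof}

\subsection{The chain}\label{sec:chain}

\begin{Lemma}\label{lem:chain}
For $n\ge4$, the curves $x_0,\dots,x_{2n}$ form a chain on $X^n$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:odd}, it remains to show that distinct curves of the same parity are disjoint.

\emph{Step 1.} Let $|k-l|\ge4$ and $\{k,l\}\ne\{0,2n\}$. One of $x_k$, $x_l$ has two neighbors, and neither of these is a neighbor of the other curve. By Lemma~\ref{lem:wave}$(b)$, $x_k$ and $x_l$ are disjoint.

\emph{Step 2.} We show that $x_k\cap x_{k+2}=\varnothing$ for $k=2,3$. Write
\[
(p,x',x,z,y,y',q,q')=(x_{k-2},x_{k-1},\dots,x_{k+5}).
\]
By Step 1, $p$ is disjoint from $y$ and $q$, and $q$ is disjoint from $x$. Suppose that $x\cap y\ne\varnothing$.

Apply Lemma~\ref{lem:wave} with the roles of $x$ and $y$ exchanged, using the neighbor $y'$. It gives an arc $w_y$ of $y$ cut along $x$ which meets $q$, by $(a)$, and contains the point $y\cap z$, by $(c)$. In particular, $q\cap y\ne\varnothing$. So the lemma applies in $F_y$ both to $x$, with neighbor $x'$, and to $q$, with neighbor $q'$. We get waves $w_x\subset x$ and $w_q\subset q$, and one-holed tori $O_x\supset x'$ and $O_q\supset q'$. By $(c)$, $w_x$ meets $z$ and $w_q$ meets $y'$. Say that the ends of $w_x$ are on $y^+$.

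Suppose first that $y^-\subset O_x$. The arc $y'$ starts on $y^-$ and misses $w_x$, so it lies in $O_x$. The wave $w_q$ meets $y'$ and misses $w_x$, so it lies in $O_x$ too, and so does its chord. Thus $\partial O_q\subset O_x$. As $F_y$ has genus at least $3$, this forces $O_q\subset O_x$. Then $q'$ is a combination of $x$, $x'$ and $y$, contrary to \eqref{eq:indep}.

So $O_x$ misses $y^-$. Removing from $O_x$ its part in $y^+$ leaves a one-holed torus $O\subset F$, bounded by $w_x$ and an arc $\beta\subset y$. The curve $z$ crosses $w_x$ once and $\partial O$ an even number of times, so $y\cap z\in\beta$. The ends of $\beta$ lie on $x$, hence $w_y\subset\beta$. It follows that $q$ meets $\beta$.

Since $q$ misses $w_x$, there is an arc of $q\cap O$ with both ends on $\beta$. Close it by a subarc of $\beta$ to a simple closed curve $\gamma\subset O$. This curve does not bound a disc, since $q$ and $y$ form no bigon. It lies in $q\cup y$, so it is disjoint from $x'$ and from $p$. Being disjoint from $x'$, it is parallel in $O$ to $x'$ or to $\partial O$. The first case contradicts $\langle p,x'\rangle=\pm1$. In the second, $\gamma$ bounds a one-holed torus in $O$ which contains $x'$, and hence $p$. Then $p$ is a combination of $x$, $x'$ and $y$, contrary to \eqref{eq:indep}.

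\emph{Step 3.} By Step 1 and Lemma~\ref{lem:wave}$(a)$, if $x_k$ is disjoint from one of $x_{k-2}$, $x_{k+2}$, then it is disjoint from the other. Starting from Step 2, we get $x_k\cap x_{k+2}=\varnothing$ for all $k$. Finally, $x_2$ is disjoint from $x_0$ and $x_{2n}$. So Lemma~\ref{lem:wave}$(a)$, with $x=x_0$ and $y=x_{2n}$, shows that $x_0\cap x_{2n}=\varnothing$.
\end{proof}

\subsection{The cosimplicial structures}

\begin{Lemma}\label{lem:extend}
Let $X$ and $Y$ be cosimplicial structures on $\{\Sigma_{n+b}\}_{n\in\N}$. For some $n\ge4$, let $f_n\colon X^n\to Y^n$ be an isomorphism which carries the chain of $X$ termwise to the chain of $Y$. Then $f_n$ extends to an isomorphism $X\to Y$.
\end{Lemma}
\begin{proof}
Since $f_n$ matches the meridians, there are isomorphisms $\varphi_k\colon X^{n-1}\to Y^{n-1}$ with $f_n\delta_i=\delta_i\varphi_{2i}$ and $\sigma_jf_n=\varphi_{2j+1}\sigma_j$. For $i\in\{j,j+1\}$, we have
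\[
\varphi_{2i}=\sigma_jf_n\delta_i=\varphi_{2j+1}.
\]
So all the $\varphi_k$ are equal, and they give an isomorphism $f_{n-1}$ compatible with $f_n$. Lemma~\ref{lem:down} provides the lower degrees.

For the higher degrees, it suffices to find an isomorphism $f_{n+1}$ which matches the chains and satisfies $f_{n+1}\delta_{n+1}=\delta_{n+1}f_n$. The same computation then shows that $f_{n+1}$ and $f_n$ are compatible, and we can continue by induction.

The coface $\delta_{n+1}$ identifies $X^n$ with the surgery of $X^{n+1}$ along $c_{n+1}$. The curves $c_0,d_0,\dots,c_n$ of $X^{n+1}$ survive this surgery and form a chain on $X^n$. We claim that
\begin{equation}\label{eq:descend}
\text{the surviving chain is termwise isotopic to the chain of $X^n$.}
\end{equation}
The surviving $c_i$ is null-homotopic in $\delta_{n+1}\delta_i^n=\delta_i\delta_n^n$. This manifold is $\delta_i^n$ with a $1$-handle attached, and attaching a $1$-handle is injective on fundamental groups. So the curve is a nonseparating meridian of $\delta_i^n$. Likewise, the surviving $d_j$ is null-homotopic in $\sigma_j\delta_{n+1}=\delta_n\sigma_j^{n-1}$, and hence in $\sigma_j^{n-1}$. Now (T4) gives \eqref{eq:descend}.

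The remaining curve $d_n$ becomes an arc between the two caps, which crosses $c_n$ once and misses the rest of the chain. Such an arc is unique up to isotopies preserving the chain: it can be shrunk to a short arc across $c_n\setminus d_{n-1}$, which is connected. The same statements hold for $Y$. By (T7), we can represent $f_n$ by a homeomorphism which matches the surviving chains, the arcs and the caps. Extend it over the $1$-handles, twisting along the cocore so that $d_n$ goes to $d_n$. The restriction to the top bases is the required $f_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}$(a)$]
Let $\Omega$ be the complement of an open regular neighborhood of the chain in $X^4$. It has two boundary circles. Either it is connected of genus $b-1$, or it has two components whose genera add up to $b$. This gives one homeomorphism type for $b=0$, and $\lfloor b/2\rfloor+2$ types for $b\ge1$.

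By (T4) and (T7), the type of $\Omega$ is an isomorphism invariant of $X$. It determines $X^4$ with its chain up to orientation preserving homeomorphism, since the two boundary circles of the neighborhood can be exchanged. By Lemma~\ref{lem:extend}, it determines $X$.

To realize a given $\Omega$, start with $Y_{Q,A}$, where $Q$ is a disc and $A$ is two arcs. The complement of its chain consists of two discs. Choose an endpoint $e_1$, $e_2$ of each arc of $A$ and a small central disc $D'\subset D^2$. By Section~\ref{sec:five}, the discs $\{e_1\}\times D'$ and $\{e_2\}\times D'$ miss the chain and are separated by $c_0\cup\dots\cup c_n$. Every cobordism $\cS(R)$ contains $\{e_1,e_2\}\times D'\times I$. The relations of $\Delta$ are isotopies of diagrams, so they are realized by homeomorphisms which fix this subset. Replacing it by $\Omega\times I$ gives the required cosimplicial structure.
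\end{proof}

\subsection{The cocyclic operators}
From now on $X$ is cocyclic. Let $n\ge4$. By \eqref{eq:cyc} and (T4), we have $\tau_n(x_k)=x_{k-2}$ for $2\le k\le 2n$, and $\tau_n(c_0)=c_n$. Put $d_n=\tau_n(d_0)$. Since $\tau_n^{n+1}=\id$, the operator $\tau_n$ permutes cyclically both the $c_i$ and the $d_i$, with $i\in\mathbb Z/(n+1)$. Any two of these curves are moved into the chain by a power of $\tau_n$. So they form a \emph{circular chain}: $d_i$ crosses $c_i$ and $c_{i+1}$ once, and there are no other intersections.

Orient $c_0$ and $d_0$ so that $\langle c_0,d_0\rangle=1$, and transport the orientations by $\tau_n$. Then
\[
\langle c_i,d_i\rangle=1,\qquad\langle c_{i+1},d_i\rangle=\varepsilon_n
\]
for all $i$, where $\varepsilon_n=\pm1$.

\begin{Lemma}\label{lem:sign}
If $n\ge4$ is even, then $\varepsilon_n=-1$.
\end{Lemma}
\begin{proof}
Let $V_n\subset H_1(X^n)$ be the span of the circular chain, and $r_n$ the rank of the intersection form on $V_n$. The matrix $(\langle c_i,d_j\rangle)$ is the identity plus $\varepsilon_n$ times a cyclic permutation matrix. So $r_n=2n$ if $(-\varepsilon_n)^{n+1}=1$, and $r_n=2n+2$ otherwise. As $n+2$ is even, $r_{n+1}=2n+2$. It therefore suffices to prove that $r_n\le r_{n+1}-2$.

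For each curve $x_k$ of the chain on $X^{n+1}$, the corresponding coface or codegeneracy gives a map $x_k^\perp\to H_1(X^n)$. Let $V(k)$ be the image of $V_{n+1}\cap x_k^\perp$. Since $\sigma_j\delta_j=\sigma_j\delta_{j+1}=\id$, the maps for $x_k$ and $x_{k+1}$ agree on $\{x_k,x_{k+1}\}^\perp$. Both $V(k)$ and $V(k+1)$ are therefore the isometric image of $V_{n+1}\cap\{x_k,x_{k+1}\}^\perp$. So $V=V(k)$ does not depend on $k$, and the form on it has rank $r_{n+1}-2$. By \eqref{eq:descend}, $V$ contains $c_0$ and $d_0$. It is $\tau_n$-invariant, since $\tau_{n+1}\delta_1=\delta_0\tau_n$ gives $\tau_nV(2)=V(0)$. Hence $V\supset V_n$.
\end{proof}

\begin{Lemma}\label{lem:unique}
Let $\{\tau_k\}$ and $\{\tau_k'\}$ be two cocyclic structures which extend the same cosimplicial structure on $\{\Sigma_{k+b}\}_{k\in\N}$. If $\tau_n=\tau'_n$ for one $n\ge4$, then they coincide.
\end{Lemma}
\begin{proof}
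The formula $\tau_{k-1}=\sigma_0\tau_k\delta_1$ settles the lower degrees. Let $k>n$, assume that $\tau_{k-1}=\tau'_{k-1}$, and put $f=\tau_k^{-1}\tau'_k$. Then $f\delta_k=\delta_k$, and $f$ preserves each of the curves $x_3,\dots,x_{2k}$.

Since $f$ acts trivially on $c_k^\perp/c_k$, it preserves the orientation of $x_3$, and hence of all these curves. By (T7), we may take $f$ to be the identity on a regular neighborhood of their union. This neighborhood has genus $k-1$ and one boundary circle. So $f$ is supported in the complementary surface $\Omega'$, of genus $b+1$. After surgery along $c_k=x_{2k}$, it defines a mapping class $\bar f$ of $X^{k-1}$ with $\delta_k\bar f=f\delta_k=\delta_k$. Thus $\bar f=\id$. The complement of $\Omega'$ in $X^{k-1}$ has genus $k-2>0$, so (T8) gives $f=\id$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}$(b)$}\label{sec:final}
By Theorem~\ref{thm:exist}, we may assume that $b\le2$. Fix a prime $n+1\ge5$ large enough for Lemma~\ref{lem:RH}. By Lemmas~\ref{lem:extend} and~\ref{lem:unique}, the isomorphism class of $X$ is determined by the surface $X^n$ together with $\tau_n$ and the labelled circular chain. We count the possibilities for these data.

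Realize $\tau_n$ by an isometry and the curves by geodesics. The group generated by $\tau_n$ acts freely on an invariant regular neighborhood $\Pi$ of the circular chain. The signs in Lemma~\ref{lem:sign} determine the circular chain as a ribbon graph with an action of $\tau_n$. So $\Pi$, with its curves and this action, does not depend on $X$. Reversing the orientations of all the curves preserves the signs. This gives an equivariant involution of $\Pi$ which maps each curve to itself and exchanges its two sides.

In the quotient, the circular chain becomes two simple closed curves $\bar c$ and $\bar d$, which cross twice with opposite signs. Hence $\Pi/\tau_n$ is a sphere with four holes, one for each choice of a side of $\bar c$ and a side of $\bar d$. Each boundary circle follows one arc of $\bar c$ and one arc of $\bar d$, so its monodromy in $\mathbb Z/(n+1)$ is $\pm1$. The two circles on the same side of $\bar c$ have opposite monodromies, since their sum is homologous to $\pm\bar c$, which lifts to a closed curve. The same holds for $\bar d$. So two circles which share neither side have equal monodromies.

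By Lemma~\ref{lem:RH}, the quotient of $X^n$ with its branch points removed has Euler characteristic
\[
(2-2b)-(4-2b)=-2=\chi(\Pi/\tau_n).
\]
No component of the complement of $\Pi/\tau_n$ in it is a disc, because the boundary monodromies are nonzero. So every component is an annulus or a once-punctured disc, and there are $b$ annuli. The two ends of an annulus have opposite monodromies. Hence they lie on the same side of $\bar c$ or on the same side of $\bar d$. Up to the involution of $\Pi$, this leaves one way to place the annuli for $b=0$, and two ways for $b=1$ and for $b=2$.

The placement determines our data. Indeed, the components of $X^n\setminus\Pi$ are discs and annuli on which $\tau_n$ is conjugate to a rotation. An orientation preserving homeomorphism of the circle which commutes with a rotation is isotopic to the identity through such homeomorphisms. So an equivariant identification of the neighborhoods $\Pi$ which respects the placement extends equivariantly over these components.

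There are thus at most $1$, $2$, $2$ classes for $b=0,1,2$. Section~\ref{sec:five} provides that many. \qed

\section{Cyclic modules from TQFTs}\label{sec:tqft}

Let $Z\colon\Cob\to\mathrm{Mod}_\Bbbk$ be a TQFT. By Corollary~\ref{cor:main}, the only cocyclic modules which $Z$ produces from $\{\Sigma_{n+1}\}_{n\in\N}$ are $Z\circ\YI$ and $Z\circ\YII$. Recall that $Z(S^2)$ is a commutative algebra, which acts on each $Z(\Sigma_g)$ by connected sum. Let $\eta\in Z(S^2)$ be the element defined by $S^1\times S^2$ with a ball removed.

\begin{Theorem}\label{thm:tqft}
\begin{itemize}
\item[$(a)$] $HH^0(Z\circ\YI)\cong Z(S^2)$, and $HH^n(Z\circ\YI)=0$ for $n\ge1$.
\item[$(b)$] $HH^0(Z\circ\YII)\cong Z(\Sigma_1)$. If $\eta$ is invertible, then $HH^n(Z\circ\YII)=0$ for $n\ge1$. This applies whenever $Z(S^2)$ is free of rank one.
\end{itemize}
When the higher Hochschild cohomology vanishes, the cyclic cohomology is $HH^0$ in even degrees and zero in odd degrees.
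\end{Theorem}

For the Reshetikhin--Turaev TQFT, part $(a)$ and degree zero of part $(b)$ correspond to the algebraic computations in \cite[Sections~6.4 and~6.5]{Ba}. These computations also locate the cocyclic object $X^\bullet$ and the cyclic object $X_\bullet$ of that paper in our classification. Following its notation, let $L$ be the cyclic duality and $\Phi$ the reindexing involution of $\Delta C$.

\begin{Corollary}\label{cor:ident}
We have $X^\bullet\cong\YI$ and $X_\bullet\circ\Phi^{\op}\circ L^{\op}\cong\YII$.
\end{Corollary}

\subsection{Proof of Theorem~\ref{thm:tqft}}
Let $Y$ be $\YI$ or $\YII$. Add the surface $Y^{-1}=\cS(\varnothing)$ and the coface $\delta_0^0\colon Y^{-1}\to Y^0$ given by a half-disc. Each coface $\delta_0$ replaces $A\times u_0$ by the surface $P=(Q\times\partial u_0)\cup(B\times u_0)$. Fix a cobordism relative to the boundary from $P$ back to $A\times u_0$. Extended by a product, it gives morphisms $h\colon Y^n\to Y^{n-1}$ for all $n\ge0$. We have $h\delta_{i+1}=\delta_ih$, because the two modifications take place in disjoint parts of the surface. So the differential $\partial=\sum(-1)^iZ(\delta_i)$ satisfies
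\begin{equation}\label{eq:homotopy}
Z(h)\,\partial+\partial\,Z(h)=Z(h\delta_0).
\end{equation}

For $\YI$, the surface $P$ is a one-holed torus. Let $h$ attach a $2$-handle along a curve in $P$ which crosses $c_0$ once. The handles cancel, so $h\delta_0=\id$. The augmented complex is therefore contractible. Since $Y^{-1}=S^2$, this proves $(a)$.

For $\YII$, the band of $Q$ joins the arc of $A$ to the circle of $A$. So the curves $c_0,c_1\subset Y^1$ cobound an annulus, which becomes the sphere component of $\cS(\varnothing)$. Hence $\delta_1^1=\delta_0^1\varphi$ for an automorphism $\varphi$ of $Y^0$, and composing with $\sigma_0$ gives $\varphi=\id$. The first differential is thus zero, and $HH^0=Z(\Sigma_1)$.

Now let $h$ be the reverse of $\delta_0$. On $Y^n$, $n\ge0$, we have $h\delta_0=(Y^n\times I)\#(S^1\times S^2)$. So $Z(h\delta_0)$ is the action of $\eta$. By \eqref{eq:homotopy}, this action vanishes on $HH^n$ for $n\ge1$, and these modules are zero if $\eta$ is invertible. If $Z(S^2)$ is free of rank one, then capping with a ball sends $\eta$ to $Z(S^1\times S^2)=\operatorname{tr}(\id_{Z(S^2)})=1$. So $\eta$ generates $Z(S^2)$ and is invertible. This proves $(b)$.

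The last assertion follows from Connes' long exact sequence \cite{Lo}. \qed

\subsection{Proof of Corollary~\ref{cor:ident}}
Let $Z$ be the Reshetikhin--Turaev TQFT of an anomaly free modular category over $\mathbb C$ with $m>1$ isomorphism classes of simple objects. Then $\dim Z(S^2)=1$ and $\dim Z(\Sigma_1)=m$. By \cite[Theorem~7.1 and Section~6.4]{Ba}, $HH^0(Z\circ X^\bullet)$ is the line spanned by the counit of the coend. By \cite[Corollary~7.2 and Section~6.5]{Ba}, $HH^0(Z\circ X_\bullet\circ\Phi^\op\circ L^\op)$ has dimension $m$. The claim follows from Corollary~\ref{cor:main} and Theorem~\ref{thm:tqft}. \qed

\section{Related work and open problems}\label{sec:related}

\subsection{Algebraic structures on surfaces}
The objects of \cite{Ba} are modelled on the Hopf algebra structure of the one-holed torus, due to Crane, Yetter and Kerler (see \cite{Kr}). In that language, $\YI$ is built from the unit and the multiplication, and $\YII$ from the comultiplication and the counit. Corollary~\ref{cor:main} says that there is no third possibility, even among cobordisms unrelated to this Hopf algebra.

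Jones found two copies of $\Delta C$, of opposite shadings, in the annular Temperley--Lieb category (see \cite{Pe}). Changing the shading exchanges $A$ and $B$ in our construction, and so relates $\YI$ to $\YII$. Incompressible surfaces were used earlier by Blair and Lee \cite{BL} to study idempotents of $\Cob$.

\subsection{Anomalies}
Equip $\cS(U_n)$ with the Lagrangian kernel of $H_1(\cS(U_n))\to H_1(N(U_n))$. Gluing a structure cobordism $\cS(U_m)\to\cS(U_n)$ to $N(U_m)$ gives $N(U_n)$. So these cobordisms carry Lagrangians to Lagrangians, and the Maslov indices of all their compositions vanish. Hence $Y_{Q,A}$ lifts, with zero weights, to the extended cobordism category of \cite[Chapter~IV]{Tu}. It therefore also gives cocyclic modules for modular categories with anomaly, and for the non-semisimple TQFTs described in \cite{DGGPR}. We have not computed the cohomology in the non-semisimple case.

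\subsection{Faster growth}
For $a\ge2$, Theorem~\ref{thm:exist} decides whether $\{\Sigma_{an+b}\}_{n\in\N}$ has a cocyclic structure, and Theorem~\ref{thm:rigid} describes the cobordisms involved. We have not classified these structures. The method of Section~\ref{sec:class} does not apply, because a compression body with several handles has many nonseparating meridians. We do not know whether every such structure is isomorphic to some $Y_{Q,A}$.

\end{document}
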